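\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dkr}{d_{\mathrm{KR}}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title[Fixed-degree nodes via independent blocks]{Poisson approximation of fixed-degree nodes via independent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirsch, Jahnel, Jhawar and Juh\'asz showed that the degree-$k$ nodes of a suitably scaled weighted random connection model converge to a Poisson process in the Kantorovich--Rubinstein distance, under three conditions on the small quantiles of the weights.
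We give a short and elementary proof that needs none of these conditions.
It cuts the window into independent blocks and uses Jensen's inequality to rule out two degree-$k$ nodes in the same block.
Stein's method is not used.
\end{abstract}

\maketitle

\section{Introduction}

Nodes of small degree are the weak points of a dense spatial network, and isolated nodes are the first obstruction to connectivity.
When only a few such nodes are expected, it is natural to ask whether they form a Poisson process.

For a broad class of random connection models (RCMs), Penrose~\cite{Pen} used Stein's method to obtain a Poisson limit for the number of degree-$k$ nodes.
Iyer and Jhawar~\cite{IJ} adapted this approach to a scale-free RCM with Pareto weights.
Hirsch, Jahnel, Jhawar and Juh\'asz~\cite{HJJJ} then allowed weights near zero, showed how the left tail of the weights governs the scaling, and proved convergence of the whole point process.
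Their proof removes, in turn, the nodes of large weight, the edges to lighter nodes and the long edges.
It then bounds the error terms in a general theorem of Bobrowski, Schulte and Yogeshwaran~\cite[Theorem~4.1]{BSY}, which rests on Stein's method for point processes.
These steps require three assumptions on the $1/(2s)$-quantile of the weights, where $s$ is the intensity.
We know of no other proof of their theorem.

The proof given here differs in three respects.
\begin{enumerate}
\item We delete all edges between different blocks of a grid.
The blocks become independent, and a telescoping argument of a few lines takes the place of~\cite{BSY}.
\item We exclude two degree-$k$ nodes in one block by a single estimate, based on the fact that the profile function satisfies $\int\varphi^2<\int\varphi$.
There is no need to order the endpoints of an edge by weight.
\item The quantile assumptions disappear, so nothing has to be verified for a given left tail.
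\end{enumerate}

Several ingredients are borrowed.
Blocking is a classical device in extreme-value theory, and Hsing and Rootz\'en~\cite{HR} applied it to isolated nodes of geometric graphs with a hard threshold; see~\cite{Det} for the lack of independence under soft connections.
Lemma~\ref{lem:sup} is a quantitative form of the superposition theorem of Grigelionis~\cite{Gri}, proved in the manner of Le Cam~\cite{LC}.
The idea that randomness of the edges limits the overlap of two neighborhoods appears in~\cite{Pen}, for connection probabilities bounded away from one.
The plan of first truncating and then approximating, and the computation of the mean degree, follow~\cite{HJJJ}.

Section~\ref{sec:mod} contains the model and the theorem, and Section~\ref{sec:exa} lists some newly covered weight distributions.
The complete proof is in Section~\ref{sec:proofs}.

\section{The weighted random connection model and main result}
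\label{sec:mod}

We work in the setting of~\cite[Section~2]{HJJJ}.
Fix integers $d\ge1$ and $k\ge0$, and put $S=[0,1]^d$.
Let $W$ be a random weight in $(0,\infty)$ with distribution function $F$.
The nodes $\bx=(x,w)$ form a Poisson process on $\R^d\times(0,\infty)$ with intensity measure $\K(\mathrm d\bx)=s\dd x\,F(\mathrm dw)$.
Given the nodes, each pair $\bx=(x,w)$, $\by=(y,w')$ is joined independently with probability
\[
p_{\bx}(\by):=\varphi\Big(\frac{|B_{|x-y|}|}{v_s\,\kappa(w,w')}\Big),
\qquad
\kappa(w,w'):=(w\wedge w')(w\vee w')^a .
\]
Here $a\ge0$, $v_s>0$, and $|B_t|$ is the volume of a Euclidean ball of radius $t$.
The profile $\varphi\colon[0,\infty)\to[0,1]$ has integral one.
The functions $\varphi$ and $1-F$ are regularly varying at infinity, with tail indices $\alpha>1$ and $\beta>a\alpha$, respectively.
We write $\xi_s$ for the point process of the positions in $S$ of the nodes of degree $k$, where neighbors outside $S$ also count.

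To specify $v_s$, set
\[
\pi_k(t):=\frac{t^k}{k!}e^{-t},\qquad
h(w):=\E[\kappa(w,W)],\qquad
\Psi_s(\tau):=s\,\E[\pi_k(\tau h(W))].
\]
As in~\cite{HJJJ}, we choose $v_s$ such that $\sigma_s:=sv_s$ is the largest solution of
\begin{equation}
\Psi_s(\sigma_s)=1. \tag{SCG}\label{eq:scg}
\end{equation}
Let $\Leb$ be the Lebesgue measure on $S$.

\begin{lemma}[Scaling and intensity]\label{lem:scale}
For all large $s$, the largest solution $\sigma_s$ exists, $\Psi_s\le1$ on $[\sigma_s,\infty)$, and $\xi_s$ has intensity measure $\E\xi_s=\Leb$.
Moreover, $\sigma_s\to\infty$ as $s\to\infty$.
\end{lemma}

Write $\|\cdot\|$ for the total variation norm of a signed measure.
For two point configurations, $\|\omega-\omega'\|$ is thus the size of their symmetric difference.
The Kantorovich--Rubinstein distance between point processes on $S$ with finite intensity measures is
\[
\dkr(\chi,\chi'):=\sup_f\big|\E[f(\chi)]-\E[f(\chi')]\big|,
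\]
where $f$ runs over the measurable functions with $|f(\omega)-f(\omega')|\le\|\omega-\omega'\|$.
Using $\sup_B|\omega(B)-\omega'(B)|$ in place of $\|\omega-\omega'\|$, as in~\cite{BSY}, can only decrease $\dkr$.
Let $\zeta$ be a Poisson process with intensity measure $\Leb$.

\begin{theorem}[Poisson approximation]\label{thm:main}
For every $k\ge0$, under the scaling~\eqref{eq:scg},
\[
\lim_{s\to\infty}\dkr(\xi_s,\zeta)=0 .
\]
\end{theorem}

This contains~\cite[Theorem~2.2]{HJJJ}.
There, with $F(w_s)=1/(2s)$ and $q:=(\alpha-1)/2$, it is assumed in addition that for some $K>0$ and $\eta\in(0,1)$,
\begin{equation}\label{eq:old}
\frac{\sigma_sw_s^\eta}{\log s}\to\infty,\qquad
w_s^{-(K+1)(1-\eta)}F(w_s^\eta)\log s\to0,\qquad
w_s^{(Kq-1)(1-\eta)}\log s\to0 .
\end{equation}

\section{Examples}
\label{sec:exa}

\subsection{Polynomial and stretched exponential left tails}
For these two families, the conditions~\eqref{eq:old} are checked in~\cite[Section~3]{HJJJ} by first finding the order of $\sigma_s$.
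That order is of independent interest, but the Poisson limit no longer depends on computing it.

\subsection{Thinner left tails}
If $F(w)=\exp(-e^{1/w})$ near zero, then $w_s=1/\log\log(2s)$.
For Pareto weights on $[1,\infty)$, as in~\cite{IJ}, we have $w_s\to1$.
In both cases the last condition in~\eqref{eq:old} fails for all $K$ and $\eta$, while Theorem~\ref{thm:main} applies.

\section{Proofs}
\label{sec:proofs}

A regularly varying function with tail index $\rho$ is eventually positive and is $O(u^{-\rho'})$ for every $\rho'<\rho$; see~\cite[Proposition~0.8]{Res}.
In particular, $0<\varphi(u)<1$ for large $u$.
Since $1+q<\alpha$, we obtain
\begin{equation}\label{eq:rv}
\theta:=\int_0^\infty\varphi(u)^2\dd u<1,\quad
\int_0^\infty u^q\varphi(u)\dd u<\infty,\quad
\E[W^{a(1+q)}]<\infty,\quad
\P(W\ge1)>0 .
\end{equation}
The proof of Theorem~\ref{thm:main} uses regular variation only through~\eqref{eq:rv}.

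Throughout, $s$ is large, $\lambda(w):=\sigma_sh(w)$ and $L:=(\log s)^2$.
We write $X\lesssim Y$ if $X\le L^CY$ for a constant $C$ depending only on $d,k,a,\varphi,F$.
We will keep only the weights in
\[
A:=\{w\in(0,L]\colon \lambda(w)\le L\text{ and }\lambda(w)^k\ge L^{-k}\}.
\]
Next, put $\gamma:=(1-\theta)/3$, $n:=\lceil s^{(1-2\gamma)/d}\rceil$ and $r:=s^{(\gamma-1)/d}$, so that
\begin{equation}\label{eq:scales}
sr^d=s^\gamma,\qquad nr\le2s^{-\gamma/d},\qquad s^\theta n^{-d}\le s^{-\gamma}.
\end{equation}
Partition $S$ into $n^d$ cubes $Q$ of side $1/n$, called \emph{blocks}.
Let $U$ be the set of points of $S$ at distance more than $r$ from the boundary of their block.
The truncated process $\bar\xi_s$ consists of the positions of those nodes in $U\times A$ that have exactly $k$ neighbors \emph{in their own block}.
These neighbors may have any weight.
The restriction of $\bar\xi_s$ to a block depends only on the nodes and edges inside it, so these restrictions are independent.

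Since $\dkr(\xi_s,\bar\xi_s)\le\E\|\xi_s-\bar\xi_s\|$, the next two propositions imply Theorem~\ref{thm:main}.

\begin{prop}[Truncation error]\label{pr:trunc}
As $s\to\infty$, $\E\|\xi_s-\bar\xi_s\|\to0$.
\end{prop}

\begin{prop}[Poisson limit of the truncated process]\label{pr:poi}
As $s\to\infty$, $\dkr(\bar\xi_s,\zeta)\to0$.
\end{prop}

\subsection{Supporting results}

We use two textbook facts, each for $j=1,2$.
By the \emph{Mecke formula}~\cite[Theorem~4.4]{LP}, the expected number of ordered $j$-tuples of distinct nodes with a given property is the $\K^j$-integral of the probability that $\bx_1,\dots,\bx_j$ have this property when inserted into the graph with independent edges.
By the \emph{marking theorem}~\cite[Theorem~5.6]{LP}, the original nodes adjacent to at least one inserted node form a Poisson process with intensity measure $\big(1-\prod_{i\le j}(1-p_{\bx_i})\big)\K$.
We also use that a Poisson variable $Z$ with mean $m$ satisfies
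\begin{equation}\label{eq:tail}
\P(Z\le \ell)\le(1+m)^\ell e^{-m},\qquad \ell=0,1,2,\dots
\end{equation}

For $c>0$ and measurable $g\ge0$, polar coordinates give
\begin{equation}\label{eq:polar}
\int_{\R^d}g\big(|B_{|z|}|/c\big)\dd z=c\int_0^\infty g(u)\dd u .
\end{equation}
Taking $c=v_s\kappa(w,W)$ and $g=\varphi$ or $g=\varphi^2$, we find for $\bx=(x,w)$ that
\begin{equation}\label{eq:mean}
\int p_{\bx}\dd\K=\lambda(w),\qquad \int p_{\bx}^2\dd\K=\theta\lambda(w).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
We have $0<h<\infty$, because $\E[W^a]<\infty$.
By dominated convergence, $\Psi_s$ is continuous and vanishes at infinity.
For each fixed $\tau>0$, we have $\Psi_s(\tau)>1$ once $s$ is large.
By the intermediate value theorem, a largest solution $\sigma_s$ then exists, it exceeds $\tau$, and $\Psi_s\le1$ on $[\sigma_s,\infty)$.
By~\eqref{eq:mean}, the degree of an inserted node $(x,w)$ is Poisson with mean $\lambda(w)$.
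The Mecke formula therefore gives $\E\xi_s=\Psi_s(\sigma_s)\Leb=\Leb$.
\end{proof}

\begin{lemma}[Relevant weights]\label{lem:weights}
We have
\[
\textup{(i)}\quad \E\big[e^{-\lambda(W)}\one\{W\in A\}\big]\lesssim s^{-1},
\qquad
\textup{(ii)}\quad s\,\E\big[\pi_k(\lambda(W))\one\{W\notin A\}\big]\to0 .
\]
\end{lemma}

\begin{proof}
On $A$ we have $e^{-\lambda}\le k!\,L^k\pi_k(\lambda)$, so (i) follows from~\eqref{eq:scg}.
For (ii), we treat the three ways of lying outside $A$.

The weights with $\lambda>L$ contribute at most $2^kse^{-L/2}\to0$, because $\pi_k(t)\le2^ke^{-t/2}$.

If $\lambda^k<L^{-k}$, then $k\ge1$ and $L\lambda<1$, whence $\pi_k(\lambda)\le(e/L)\pi_k(L\lambda)$.
By Lemma~\ref{lem:scale}, these weights contribute at most $(e/L)\Psi_s(L\sigma_s)\le e/L\to0$.

Finally, $\lambda$ is nondecreasing and $\lambda(1)\ge k$ for large $s$, so $\pi_k(\lambda(w))$ is nonincreasing in $w\ge1$.
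Thus~\eqref{eq:scg} gives $s\pi_k(\lambda(L))\P(1\le W\le L)\le1$, and the weights above $L$ contribute at most
\[
s\pi_k(\lambda(L))\P(W>L)\le\frac{\P(W>L)}{\P(1\le W\le L)}\to0 .\qedhere
\]
\end{proof}

Let $\varepsilon(\bx)$ be the expected number of neighbors of an inserted node $\bx$ outside its block.

\begin{lemma}[Edges leaving a block]\label{lem:long}
Uniformly in $\bx\in U\times A$, we have $\varepsilon(\bx)\lesssim s^{-\gamma q}$.
In particular, $\varepsilon(\bx)\le1$ for large $s$.
\end{lemma}

\begin{proof}
Let $\bx=(x,w)$ and $Y:=\sigma_s\kappa(w,W)$.
Since $h(w)\ge(w\wedge1)\E[(W\wedge1)W^a]$ and $w\in A$, we have $\sigma_sw\le L\sigma_s(w\wedge1)\lesssim\lambda(w)\lesssim1$.
Hence $Y\le\sigma_sw(L\vee W)^a\lesssim(1\vee W)^a$.
All points outside the block are at distance more than $r$ from $x$.
By~\eqref{eq:polar}, Markov's inequality, \eqref{eq:rv} and~\eqref{eq:scales},
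\[
\varepsilon(\bx)\le\E\Big[Y\int_{s|B_r|/Y}^\infty\varphi(u)\dd u\Big]
\le\frac{\E[Y^{1+q}]}{(s|B_r|)^q}\int_0^\infty u^q\varphi(u)\dd u\lesssim s^{-\gamma q}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{pr:trunc}}

\begin{proof}
We count the nodes that contribute to exactly one of $\xi_s$ and $\bar\xi_s$.
A node outside $U\times A$ can only contribute to $\xi_s$.
The expected number of such contributions is at most
\[
|S\setminus U|+s\,\E\big[\pi_k(\lambda(W))\one\{W\notin A\}\big].
\]
As $|S\setminus U|\le2dnr$, this tends to zero by~\eqref{eq:scales} and Lemma~\ref{lem:weights}(ii).

If an inserted node $\bx=(x,w)\in U\times A$ contributes to exactly one process, then it has a neighbor outside its block and at most $k$ neighbors inside.
The two neighbor counts are independent Poisson variables with means $\varepsilon(\bx)$ and $\lambda(w)-\varepsilon(\bx)$.
By~\eqref{eq:tail} and Lemma~\ref{lem:long}, this event has probability at most
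\[
\varepsilon(\bx)(1+L)^ke^{1-\lambda(w)}\lesssim s^{-\gamma q}e^{-\lambda(w)} .
\]
By the Mecke formula and Lemma~\ref{lem:weights}(i), the expected number of these nodes is $\lesssim s^{-\gamma q}$, which tends to zero.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:poi}}

For a point process $\chi$ on $S$, let
\[
R(\chi):=\sum_Q\E\big[\chi(Q)(\chi(Q)-1)\big]
\]
be the expected number of ordered pairs of points that share a block.

\begin{lemma}[Pairs in one block]\label{lem:pair}
We have $R(\bar\xi_s)\lesssim s^{-\gamma}$.
\end{lemma}

\begin{lemma}[Independent blocks]\label{lem:sup}
Let $\chi$ and $\chi'$ be point processes on $S$ with finite intensity measures, each having independent restrictions to the blocks.
Then
\[
\dkr(\chi,\chi')\le\|\E\chi-\E\chi'\|+2R(\chi)+2R(\chi').
\]
\end{lemma}

Since $\E\zeta=\E\xi_s$ and $R(\zeta)=n^{-d}$, the two lemmas and Proposition~\ref{pr:trunc} give
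\[
\dkr(\bar\xi_s,\zeta)\le\E\|\bar\xi_s-\xi_s\|+2R(\bar\xi_s)+2n^{-d}\to0,
\]
which is Proposition~\ref{pr:poi}.
It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Insert two nodes $\bx=(x,w)$ and $\by=(y,w')$ from $(U\cap Q)\times A$.
If both contribute to $\bar\xi_s$, then at most $2k$ of the original nodes in $Q$ are adjacent to $\bx$ or $\by$.
The number of such nodes is Poisson with mean
\[
m=\int_{Q\times(0,\infty)}(p_{\bx}+p_{\by}-p_{\bx}p_{\by})\dd\K\le2L .
\]
Put $b:=1-\theta/2\in(1/2,1)$.
From $p_{\bx}p_{\by}\le(p_{\bx}^2+p_{\by}^2)/2$, \eqref{eq:mean} and Lemma~\ref{lem:long}, we get
\[
m\ge b\lambda(w)+b\lambda(w')-2 .
\]
By~\eqref{eq:tail}, both nodes contribute with probability $\lesssim e^{-b\lambda(w)}e^{-b\lambda(w')}$.
The Mecke formula, Jensen's inequality for the concave map $t\mapsto t^b$, and Lemma~\ref{lem:weights}(i) now yield
\[
R(\bar\xi_s)\lesssim n^d\Big(sn^{-d}\,\E\big[e^{-b\lambda(W)}\one\{W\in A\}\big]\Big)^2
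\lesssim n^{-d}s^{2-2b}=n^{-d}s^\theta\le s^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
Take $\chi$ and $\chi'$ independent, and fix $f$ as in the definition of $\dkr$.
We pass from $\chi$ to $\chi'$ by exchanging the restriction $\chi_Q$ for $\chi'_Q$, one block at a time.
At the step for $Q$, condition on the current configuration $\omega_0$ outside $Q$, which is independent of $(\chi_Q,\chi'_Q)$.
For a configuration $\omega$ in $Q$, put $g(\omega):=f(\omega_0+\omega)-f(\omega_0)$.
Then $|g(\omega)|\le\omega(Q)$, and
\[
\Big|g(\omega)-\int_Qg(\delta_x)\,\omega(\mathrm dx)\Big|\le2\,\omega(Q)(\omega(Q)-1),
\]
because the left side vanishes if $\omega(Q)\le1$ and never exceeds $2\omega(Q)$.
Apply this to $\omega=\chi_Q$ and to $\omega=\chi'_Q$, and take expectations.
Since $|g(\delta_x)|\le1$, the step changes the expectation of $f$ by at most
\[
\|\E\chi_Q-\E\chi'_Q\|+2\E\big[\chi(Q)(\chi(Q)-1)\big]+2\E\big[\chi'(Q)(\chi'(Q)-1)\big].
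\]
Summing over the blocks proves the lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
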